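\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\km}{\kappa^{\mathrm{mon}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{The price of monotonicity in contention resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

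\begin{document}
\maketitle

\begin{abstract}
A contention resolution scheme turns an independently sampled set into a feasible one while retaining each sampled element with a guaranteed probability, called its balance. The best balance for a constraint is its correlation gap. Standard applications also ask that the scheme be monotone, so that no element gains from the arrival of a competitor, and this requirement was known to cost a small constant factor for matchings. We determine how much it can cost in general. For every fixed $\varepsilon>0$, we construct downward-closed constraints on $n$ elements whose correlation gap is at least $1-\varepsilon$ and for which every monotone scheme has balance $O(1/\sqrt{\log n})$. A constant correlation gap therefore does not guarantee a monotone scheme of constant balance. We then prove a matching converse: for any downward-closed constraint, a scheme of balance $\kappa$ implies a monotone scheme of balance $\Omega\big(\kappa/(\sqrt{\log n}\,\log(\e/\kappa))\big)$. Among constraints with a constant correlation gap, the worst monotone balance is thus $\Theta(1/\sqrt{\log n})$.
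\end{abstract}

\section{Introduction}\label{sec:introduction}

Many allocation procedures let requests arrive at random and then decide which of them to serve. Bidders compete for an item \citep{FeigeVondrak2006}, a rounding algorithm samples elements from a fractional solution \citep{CVZ2014}, and a decision maker probes options or accepts them online \citep{GuptaNagarajan2013,FSZ2016}. In each case the requests are feasible on average, but the realized set usually is not. A contention resolution scheme discards some requests to restore feasibility. Its balance is the probability with which it promises to serve a request that has been made.

Balance is an average over all the competitors that a request may face. Monotonicity is a condition on each realization: the probability of serving a request must not increase when another request is added. It plays the role that population monotonicity plays in cooperative games \citep{sprumont1990} and that cross-monotonicity plays in cost sharing \citep{MoulinShenker2001}. It is also the hypothesis under which \citet{CVZ2014} round submodular objectives and combine schemes for different constraints.

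The two properties are not equally well understood. Linear programming duality identifies the best balance with the correlation gap of the constraint, a quantity defined through linear objectives alone. The scheme that duality produces need not be monotone, and monotone schemes have been found for one class of constraints at a time. Does a constant correlation gap always guarantee a monotone scheme of constant balance? If it does not, how much can be lost?

We answer both questions. Monotonicity can cost a factor of order $\sqrt{\log n}$ on a ground set of size $n$, even when an unrestricted scheme serves nearly every request. When the correlation gap is bounded below by a constant, it never costs more than this.

Both answers rest on one observation. A monotone scheme can serve an element no better in the realized set than in any subset that contains the element. An opponent may therefore hide the element in a subset of its choice and ask the scheme to serve it there. The best monotone balance is the value of this game. The identity of the hidden element carries only about $\log n$ bits of information, and we show that the square root of this amount is what the opponent can extract.

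\subsection{Contributions and literature}\label{ss:contributions}

Write $\kappa(\F)$ for the correlation gap of a downward-closed family $\F$, and $\km(\F)$ for the best balance of a monotone scheme. We first construct, for each $\varepsilon\in(0,1/2]$, families on $n$ elements such that
$$\kappa(\F)\ge1-\varepsilon\qquad\text{and}\qquad\km(\F)=O\big(\varepsilon^{-3/2}/\sqrt{\log n}\big);$$
see Theorem~\ref{thm:separation}. The families consist of the integer points of an explicit packing polytope, and the unrestricted scheme works at every point of that polytope.

We then show in Theorem~\ref{thm:conversion} that every downward-closed family on $n$ elements satisfies
$$\km(\F)\ge\frac{c\,\kappa(\F)}{\sqrt{\log(2n)}\,\log(\e/\kappa(\F))},$$
where $c>0$ is an absolute constant. The inequality holds separately for each vector of sampling probabilities. The two theorems determine the worst-case rate for every fixed level of the correlation gap (Corollary~\ref{cor:rate}).

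The framework is due to \citet{CVZ2014}, who extended the correlation gap of \citet{ADSY2012} to constraints and proved that it equals the best balance. For matroids, their duality argument also yields a monotone scheme. \citet{BZ2022} stress that it does not do so in general. Monotonicity continues to be verified scheme by scheme, for instance in the recent work of \citet{FKLS2026} and \citet{DLN2026}.

The closest earlier results concern bipartite matchings. \citet{BZ2022} prove that the best monotone balance is approximately $0.4762$. The random-order scheme of \citet{MMG2023} exceeds this value, and \citet{NV2023} obtain an offline scheme of balance $0.509$. These results separate the two notions by a small constant factor. We are not aware of an earlier unbounded separation, or of an earlier comparison of the two notions that covers all downward-closed constraints.

Several of our tools come from elsewhere. Bounding a monotone rule by passing to a random, symmetric subset is the method of \citet{IMM2008} for cross-monotonic cost sharing, and it is the easy half of our Proposition~\ref{prop:duality}. We describe schemes by their marginals, following \citet{BZ2022}. The converse uses two inequalities without reproving them: the level-$d$ inequality of \citet{KLM2023}, which builds on the global hypercontractivity of \citet{KLLM2024}, and the reverse hypercontractive inequality of \citet{MOS2013}. The hypothesis under which we apply the first is a form of the spread condition \citep{Talagrand2010,ALWZ2021}. Our use of a second sample from a posterior distribution is akin to the proof of the spread lemma by \citet{MNSZ2022}.

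Section~\ref{sec:preliminaries} fixes notation and states the two cited inequalities. Section~\ref{sec:duality} expresses the best monotone balance as the value of a game. Section~\ref{sec:separation} gives the separation, Section~\ref{sec:conversion} gives the converse, and Section~\ref{sec:conclusion} closes with the questions that remain. All proofs are collected in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Schemes and their balance}\label{ss:schemes}

Let $N$ be a set of $n$ elements, and let $\F\subseteq2^N$ be a nonempty downward-closed family of feasible sets. Its polytope is $P_\F:=\conv\{\id_S:S\in\F\}$. This polytope is downward closed in $\R_+^N$. For $x\in[0,1]^N$, let $R(x)$ be the random set that contains each $j\in N$ independently with probability $x_j$. We write $x^T:=\prod_{j\in T}x_j$ for $T\subseteq N$. Logarithms are natural unless a base is shown.

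Elements with $x_j=0$ are never sampled and can be deleted. We therefore adopt the following convention whenever $x$ is fixed.

\begin{assumption}\label{ass:standing}
The ground set is nonempty, and $x_j>0$ for every $j\in N$.
\end{assumption}

A contention resolution scheme maps each $A\subseteq N$ to a random feasible subset of $A$. Its marginals form a point of $P_\F$ supported on $A$. Conversely, such a point is a convex combination of feasible subsets of $A$. We can thus work with marginals throughout.

\begin{definition}[Scheme]\label{def:scheme}
A \emph{scheme} is a map $y:2^N\to P_\F$ such that $y_j(A)=0$ for $j\notin A$. Its \emph{balance} at $x$ is
$$\min_{j\in N}\E\big[y_j(R(x)\cup\{j\})\big].$$
The scheme is \emph{monotone} if $y_j(B)\ge y_j(A)$ whenever $j\in B\subseteq A$.
\end{definition}

Let $\kappa(x)$ be the largest balance at $x$, and let $\km(x)$ be the largest balance of a monotone scheme at $x$. The scheme may depend on $x$ in both cases. Set
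$$\kappa(\F):=\inf_{x\in P_\F\setminus\{0\}}\kappa(x),\qquad\km(\F):=\inf_{x\in P_\F\setminus\{0\}}\km(x),$$
with both equal to one if $\F=\{\varnothing\}$. By the duality theorem of \citet{CVZ2014}, $\kappa(\F)$ is the correlation gap of $\F$. We use that theorem only to justify the name.

The following lemma lets us lower the sampling probabilities by a constant factor.

\begin{lemma}\label{lem:scaling}
For every $b\in(0,1)$, we have $\kappa(bx)\ge\kappa(x)$ and $\km(x)\ge b\,\km(bx)$.
\end{lemma}

\subsection{Noise on product spaces}\label{ss:noise}

Consider a finite product of finite probability spaces. For $\rho\in[0,1]$, a \emph{$\rho$-noisy copy} of a point keeps each coordinate with probability $\rho$ and otherwise resamples it, independently across coordinates. The noise operator $T_\rho$ averages a function over a $\rho$-noisy copy of its argument. It is self-adjoint and satisfies $T_\rho T_{\rho'}=T_{\rho\rho'}$.

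Every function has an orthogonal decomposition $f=\sum_{d\ge0}f^{=d}$ into its Efron--Stein levels, with $f^{=0}=\E[f]$ and $T_\rho f=\sum_d\rho^df^{=d}$; see \citet[Chapter~8]{ODonnell2014}. We write $\|f\|_p:=(\E[|f|^p])^{1/p}$, also for negative $p$ when $f>0$.

The first cited result controls the low levels of a set whose density cannot be raised much by fixing a few coordinates.

\begin{theorem}[\citealp{KLM2023}, Theorem~1.4]\label{thm:KLM}
There is a constant $C_0>0$ with the following property. Let $(\Omega,\nu)$ be a finite probability space, and let $\varphi:(\Omega^m,\nu^m)\to\{0,1\}$ have mean $\alpha>0$. Let $r>1$ and $1\le d\le\frac14\log(1/\alpha)$. Suppose that, for every set $S$ of at most $d$ coordinates, the mean of $\varphi$ after fixing the coordinates in $S$ to any values is at most $r^{|S|}\alpha$. Then
$$\|\varphi^{=d}\|_2^2\le\alpha^2\left(\frac{C_0r^2\log(1/\alpha)}{d}\right)^d.$$
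\end{theorem}

The second says that noise prevents a nonnegative function from being very small too often.

\begin{theorem}[\citealp{MOS2013}, Corollary~1.11]\label{thm:MOS}
Let $g$ be a positive function on a finite product of finite probability spaces. If $q<p<1$ and $0<\rho\le(1-p)/(1-q)$, then $\|T_\rho g\|_q\ge\|g\|_p$.
\end{theorem}

\section{Monotone schemes as a game}\label{sec:duality}

We now formalize the opponent described in the introduction. It chooses an element and removes some of that element's competitors from the sample.

\begin{definition}[Challenge]\label{def:challenge}
A \emph{challenge} for $x$ is a random pair $(J,B)$, with $J\in B\subseteq N$, that can be coupled with a copy $R$ of $R(x)$ so that $R$ is independent of $J$ and $B\subseteq R\cup\{J\}$. Its \emph{value} is
$$\val(J,B):=\max_{z:2^N\to P_\F}\E[z_J(B)].$$
\end{definition}

The value is the best probability of serving $J$ for someone who sees only $B$. The responses $z$ are not required to be monotone.

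\begin{proposition}\label{prop:duality}
The number $\km(x)$ is the minimum value of a challenge for $x$.
\end{proposition}

Proposition~\ref{prop:duality} removes monotonicity from the problem. To rule out good monotone schemes, we need a set $B$ that conceals $J$ well. To prove that they exist, we need a good response to each challenge separately.

\begin{example}[A single item]\label{ex:single-item}
Let $\F$ consist of the sets with at most one element, and let $x_j=1/n$ for all $j$. Draw $J$ uniformly and take $B=R\cup\{J\}$. Given $B$, the element $J$ is uniform on $B$, so the value is $\E[1/|B|]=1-(1-1/n)^n$. Serving a uniformly chosen request is monotone and attains this balance. Here the opponent gains nothing by removing competitors.
\end{example}

\section{An unbounded separation}\label{sec:separation}

We build a constraint on which the full sample warns the scheme of every dangerous combination of elements. A suitable subset of the sample keeps the danger and omits the warning.

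\subsection{A packing constraint on a tree}\label{ss:construction}

Fix $\delta\in(0,1/6]$ and an integer $k\ge3$, and set $K:=36\delta^{-3/2}$. Let $U:=\mathbb F_2^{2k}$, with its standard bilinear form $\langle\cdot,\cdot\rangle$. A \emph{node} is a word $v=u_0\cdots u_{t-1}$ over the alphabet $U$, of length $0\le t<k$. The ground set is
$$N:=\{(v,a):v\text{ is a node and }a\in U\setminus\{0\}\},\qquad n=|N|=4^{k^2}-1.$$
A vector in $U$ thus has two uses at each node: it labels an element, and it labels a step away from the node. For $S\subseteq N$, write $S_v:=\{a:(v,a)\in S\}$. For $x\in\R^N$ and $V\subseteq U$, write $x_v(V):=\sum_{a\in V\setminus\{0\}}x_{(v,a)}$.

\begin{definition}[Policy and load]\label{def:policy}
A \emph{policy} $\V=(V_v)_v$ assigns a $k$-dimensional subspace $V_v\subseteq U$ to each node. Its \emph{walk} $v_0,\dots,v_k$ starts at the empty word and moves from $v_t$ to $v_{t+1}=v_tu_t$, where $u_t$ is drawn uniformly from $V_{v_t}^\perp$. The \emph{load} of $x\in\R^N$ under $\V$ is
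$$L_\V(x):=\E\left[\sum_{t=0}^{k-1}x_{v_t}(V_{v_t})\right].$$
\end{definition}

The load is linear in $x$ and has nonnegative coefficients. Define
\begin{equation}\label{eq:polytope}
Q:=\big\{x\in[0,1]^N:\ x_v(U)\le16k\text{ for every node }v,\ \ L_\V(x)\le Kk\text{ for every policy }\V\big\},
\end{equation}
and let $\F_{k,\delta}:=\{S\subseteq N:\id_S\in Q\}$. This family is downward closed, and its polytope is contained in $Q$.

\subsection{A nearly lossless scheme}\label{ss:good-scheme}

Fix $x\in Q$ and set $x':=(1-\delta)x$. Given $A\subseteq N$, keep each of its elements independently with probability $1-\delta$, and call the result $A'$. For a node $v$ and a letter $u\in U$, define
\begin{equation}\label{eq:increment}
D_v(u):=\sum_{a\in U\setminus\{0\}}(-1)^{\langle u,a\rangle}\big(\id_{\{a\in A'_v\}}-x'_{(v,a)}\big).
\end{equation}
The \emph{score} of a word $v=u_0\cdots u_{t-1}$ of length $t\le k$ is
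$$M_v:=\sum_{s=0}^{t-1}D_{u_0\cdots u_{s-1}}(u_s).$$
Call a node $v$ \emph{sound} if every prefix $w$ of $v$, including the empty word and $v$ itself, satisfies
\begin{equation}\label{eq:sound}
|A'_w|\le16k\qquad\text{and}\qquad M_w\le4k/\sqrt\delta.
\end{equation}
The scheme serves the elements of $A'$ that lie at sound nodes.

\begin{proposition}\label{prop:good-scheme}
For every $x\in Q$ and $A\subseteq N$, the set served belongs to $\F_{k,\delta}$. If $k\e^{-8\delta^2k}\le\delta$, the balance at $x$ is at least $1-3\delta$.
\end{proposition}

The score behaves differently along a fixed path and along the walk of a policy. Along a fixed path, its increments are independent and centred, so it stays of order $k$. Along a walk, its drift equals the amount by which the sample overloads the chosen subspaces. A policy that collects too many sampled elements is therefore led to nodes that the scheme has already discarded.

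\subsection{A challenge of small value}\label{ss:bad-point}

Let $x^\star$ be the constant vector with entries $8k\,4^{-k}$, so that about $8k$ elements are sampled at each node. The opponent picks $k$ linearly independent sampled vectors at almost every node and discards the others. Along the path to $J$, it picks vectors orthogonal to the next letter of the path. This is possible with high probability, since about half of the sampled vectors qualify.

The spans of these vectors form a policy. Given the vectors, $J$ is distributed like one of the $k^2$ chosen elements that the walk of this policy meets. By \eqref{eq:polytope}, a feasible set contains at most $Kk$ of these elements on average.

\begin{proposition}\label{prop:bad-point}
If $k$ is sufficiently large in terms of $\delta$, then $x^\star\in P_{\F_{k,\delta}}$ and $\km(x^\star)\le(K+1)/k$.
\end{proposition}

The two propositions give our first main result.

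\begin{theorem}\label{thm:separation}
For every $\varepsilon\in(0,1/2]$ and every sufficiently large integer $k$, there is a downward-closed family $\F$ on $n=4^{k^2}-1$ elements such that
$$\kappa(\F)\ge1-\varepsilon\qquad\text{and}\qquad\km(\F)\le\frac{200\,\varepsilon^{-3/2}}{\sqrt{\log_4(n+1)}}.$$
\end{theorem}

Applications often need a scheme only for points of $bP_\F$, where $b\in(0,1)$ is fixed. This does not remove the obstruction: by Lemma~\ref{lem:scaling}, $\km(bx^\star)\le(K+1)/(bk)$.

\section{Making any scheme monotone}\label{sec:conversion}

We turn to the converse. By Proposition~\ref{prop:duality}, it is enough to answer a given challenge $(J,B)$ using a given scheme $y$. Applying $y$ to $B$ is of no use, because $y$ offers a guarantee only on typical samples. We instead build from $B$ a set that looks enough like a fresh sample, even to an observer who knows $J$, and that still has a fair chance of containing $J$.

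\subsection{Completing a random set}\label{ss:completion}

The first step enlarges a random set to an exact copy of $R(x)$. We need to do this without making any group of added elements more likely than it is under independent sampling.

\begin{lemma}\label{lem:completion}
Let $x\in(0,1)^N$, and let $D$ be a random set that can be coupled with $R(x)$ so that $D\subseteq R(x)$. Then there is a coupling of $D$ with a copy $W$ of $R(x)$ such that $D\subseteq W$ and
\begin{equation}\label{eq:completion}
\P(T\subseteq W\mid D)\le x^{T\setminus D},\qquad T\subseteq N.
\end{equation}
\end{lemma}

The set $B$ itself need not fit inside $R(x)$, because of the element $J$. The response cannot remove $J$, which it does not know. It can, however, remove an element $J'$ drawn from the conditional law of $J$ given $B$. Since $(J',B)$ has the same law as $(J,B)$, Lemma~\ref{lem:completion} applies to $B\setminus\{J'\}$.

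\subsection{Removing the dependence on the hidden element}\label{ss:smoothing}

The completed set $W$ has the right law, but it is not independent of $J$. We know two things about its law given $J$. Its density is at most of order $n$ for most values of $J$, since $J$ takes only $n$ values. Moreover, \eqref{eq:completion} shows that no group of other elements becomes much more likely. The next proposition states that these two facts suffice once noise is added.

\begin{proposition}\label{prop:smoothing}
There is a constant $c_0\in(0,1/2)$ with the following property. Let $x\in(0,1/2]^m$, and let $\mu$ be the law of $R(x)$. Let $\Lambda\ge2$, and let $W$ be a random subset of $\{1,\dots,m\}$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\P(W=w)\le\Lambda\mu(w)$ for every set $w$;
\item $\P(T\subseteq W)\le2^{|T|}x^T$ for every set $T$.
\end{enumerate}
Let $\kappa\in(0,1]$, and let $g$ be a $[0,1]$-valued function with $\E_\mu[g]\ge\kappa$. Then, with noise taken with respect to $\mu$,
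$$\E\big[(T_\rho g)(W)\big]\ge\frac{\kappa}{3\e}\qquad\text{for}\qquad\rho:=\frac{c_0}{\sqrt{\log\Lambda}\,\log(\e/\kappa)}.$$
\end{proposition}

Condition (ii) is responsible for the square root. Under (i) alone, $W$ could always contain a fixed set of about $\log\Lambda/\log\log\Lambda$ rarely sampled elements, and $\rho$ would have to be small enough to erase them all.

\subsection{The worst-case loss}\label{ss:rate}

Our response to a challenge applies $y$ to a $\rho$-noisy copy of $W$. The hidden element survives the noise with probability $\rho$, and Proposition~\ref{prop:smoothing} shows that it is then served with probability of order $\kappa$. This leads to the second main result.

\begin{theorem}\label{thm:conversion}
There is an absolute constant $c>0$ such that, for every downward-closed family on $n$ elements and every $x$ with $\kappa(x)>0$,
\begin{equation}\label{eq:conversion}
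\km(x)\ge\frac{c\,\kappa(x)}{\sqrt{\log(2n)}\,\log(\e/\kappa(x))}.
\end{equation}
The same inequality holds with $\kappa(\F)$ and $\km(\F)$ in place of $\kappa(x)$ and $\km(x)$.
\end{theorem}

Theorem~\ref{thm:conversion} requires no structure beyond downward closure. In combination with Theorem~\ref{thm:separation}, it gives the following rates.

\begin{corollary}\label{cor:rate}
Let $\F$ range over the downward-closed families on at most $n$ elements, and let $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every fixed $\alpha\in(0,1)$,
$$\inf\{\km(\F):\kappa(\F)\ge\alpha\}=\Theta\big(1/\sqrt{\log n}\big),$$
where the implied constants depend only on $\alpha$.
\item The supremum of $\kappa(\F)/\km(\F)$ over all such families is $\Omega((\log n)^{1/2})$ and $O((\log n)^{3/2})$.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The correlation gap measures how well a constraint tolerates independent sampling. We have shown that it determines the best monotone balance up to polylogarithmic factors, but not up to a constant. For constraints with a constant correlation gap, the worst-case loss is of order $\sqrt{\log n}$ (Corollary~\ref{cor:rate}). Any general method for obtaining monotone schemes of constant balance must therefore use more about the constraint than its correlation gap.

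Three questions remain. We do not know whether the factor $\log(\e/\kappa)$ in Theorem~\ref{thm:conversion} is needed when $\kappa$ tends to zero; it accounts for the gap in part (ii) of Corollary~\ref{cor:rate}. Our conversion relies on the minimax theorem and does not give a polynomial-time algorithm. Finally, the separating families are built for the purpose, and it would be useful to know whether an unbounded loss occurs for a familiar class of constraints.

\appendix

\section{Proofs of the main text}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Let $R'$ contain each $j$ independently with probability $(1-b)x_j/(1-bx_j)$. If $R'$ is independent of $R(bx)$, their union has the law of $R(x)$. Given a scheme $y$, set $y'_j(A):=\id_{\{j\in A\}}\E[y_j(A\cup R')]$. Since $P_\F$ is convex and downward closed, $y'$ is a scheme. Its balance at $bx$ equals the balance of $y$ at $x$, which proves the first inequality.

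For the second, let $H$ contain each element independently with probability $b$. Given a monotone scheme $y$, set $y''(A):=\E[y(A\cap H)]$. For each fixed $H$, the scheme $A\mapsto y(A\cap H)$ is monotone, so $y''$ is monotone. Moreover,
$$\E\big[y''_j(R(x)\cup\{j\})\big]=b\,\E\big[y_j(R(bx)\cup\{j\})\big],\qquad j\in N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
Let $y$ be a monotone scheme and let $(J,B)$ be a challenge, coupled with $R$ as in Definition~\ref{def:challenge}. Since $R$ is independent of $J$, the balance of $y$ is at most
$$\E[y_J(R\cup\{J\})]\le\E[y_J(B)]\le\val(J,B).$$
Hence $\km(x)$ is at most the value of every challenge.

For the reverse inequality, consider the following zero-sum game. The maximizer chooses a map $z:2^N\to P_\F$. The minimizer chooses $j\in N$ and a map $\beta:2^N\to2^N$ such that $j\in\beta(A)\subseteq A\cup\{j\}$ for every $A$. The payoff is $\E[z_j(\beta(R(x)))]$. It is linear in $z$, which ranges over a compact convex set, and the minimizer has finitely many pure strategies. Let $\omega$ be the value given by the minimax theorem. An optimal mixed strategy $(J,\beta)$, drawn independently of $R$, defines a challenge $(J,\beta(R))$ of value $\omega$.

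Let $z$ be optimal for the maximizer. Define
$$y_j(A):=\min\{z_j(B):j\in B\subseteq A\},\qquad j\in A,$$
and $y_j(A):=0$ for $j\notin A$. We have $0\le y(A)\le z(A)$, so $y(A)\in P_\F$, and $y$ is monotone by construction. For fixed $j$, let $\beta(A)$ attain the minimum defining $y_j(A\cup\{j\})$. Then
$$\E\big[y_j(R(x)\cup\{j\})\big]=\E\big[z_j(\beta(R(x)))\big]\ge\omega.$$
Thus $\km(x)\ge\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good-scheme}]
Write $\tau:=4k/\sqrt\delta$. We first prove feasibility. Fix any realization of $A'$, and let $S$ be the set served. By \eqref{eq:sound}, $|S_v|\le16k$ at every node.

Fix a policy $\V$ and consider its walk. Let $\sigma$ be the first $t<k$ at which $v_t$ is not sound, with $\sigma:=k$ if there is none. Every prefix of a sound node is sound. Hence, for $t<k$, we have $t<\sigma$ exactly when $v_t$ is sound.

If $u$ is uniform on $V^\perp$, the mean of $(-1)^{\langle u,a\rangle}$ is one for $a\in V$ and zero for $a\notin V$. It follows from \eqref{eq:increment} that
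$$\E\big[D_{v_t}(u_t)\mid v_t\big]=|A'_{v_t}\cap V_{v_t}|-x'_{v_t}(V_{v_t}).$$
The event $\{t<\sigma\}$ is determined by $v_t$, and $M_{v_\sigma}=\sum_{t<\sigma}D_{v_t}(u_t)$. Therefore
\begin{equation}\label{eq:stopping}
L_\V(\id_S)=\E\Big[\sum_{t<\sigma}|A'_{v_t}\cap V_{v_t}|\Big]=\E[M_{v_\sigma}]+\E\Big[\sum_{t<\sigma}x'_{v_t}(V_{v_t})\Big].
\end{equation}
The last term is at most $L_\V(x')\le(1-\delta)Kk$. If $\sigma=0$, then $M_{v_\sigma}=0$. Otherwise $w:=v_{\sigma-1}$ is sound, and
$$M_{v_\sigma}\le M_w+|A'_w|+x'_w(U)\le\tau+32k\le36k/\sqrt\delta=\delta Kk.$$
Substituting in \eqref{eq:stopping} gives $L_\V(\id_S)\le Kk$. Thus $S\in\F_{k,\delta}$.

We next bound the balance. Fix $j=(v,a)$ and take $A=R(x)\cup\{j\}$. The element $j$ belongs to $A'$ with probability $1-\delta$. Independently of this event, the other elements of $A'$ are sampled independently with probabilities $x'$.

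The scores of the prefixes of $v$ are the partial sums of fewer than $k$ increments. Each increment depends on $A'_w$ for a different proper prefix $w$ of $v$. The increments are therefore independent and do not involve $j$. Each has mean zero and variance at most $x'_w(U)\le16k$. By Kolmogorov's maximal inequality, some prefix has score above $\tau$ with probability at most $16k^2/\tau^2=\delta$.

At each prefix of $v$, the number of elements of $A'\setminus\{j\}$ is a sum of independent Bernoulli variables with mean at most $16(1-\delta)k$. By the Chernoff bound, it is at least $16k$ with probability at most $\e^{-8\delta^2k}$. There are at most $k$ prefixes, so the first condition in \eqref{eq:sound} fails at one of them with probability at most $\delta$. Hence $j$ is served with probability at least $(1-\delta)(1-2\delta)\ge1-3\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad-point}]
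Write $p:=8k\,4^{-k}$ and $\F:=\F_{k,\delta}$. For $k\ge3$, the vector $2x^\star$ has entries at most one and total at most $16k$ at each node. Its load under any policy is at most $k\cdot2^k\cdot2p\le8k\le Kk$. Thus $2x^\star\in Q$. For large $k$, Proposition~\ref{prop:good-scheme} applied at $2x^\star$ gives a random feasible set whose marginals are at least $2(1-3\delta)x^\star\ge x^\star$. Hence $x^\star\in P_\F$.

\emph{Step 1: the hidden element.} Independently at each node $w$, draw a uniformly random ordered $k$-tuple $G_w$ of linearly independent vectors in $U$. Let $\V$ be the policy formed by their spans, and run its walk. Independently, draw $T$ uniformly from $\{0,\dots,k-1\}$ and $I$ uniformly from $\{1,\dots,k\}$. Set
$$J:=\big(v_T,G_{v_T}(I)\big).$$
Finally, let $(\xi_w)_w$ be independent Bernoulli variables of mean $1-1/k$, independent of everything above, and set
$$B_0:=\{(w,a):\xi_w=1\text{ and }a\text{ is an entry of }G_w\}.$$
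Then $\P(J\notin B_0)=1/k$.

Let $y$ be any scheme. The pair $(G,\xi)$ determines $B_0$ and $\V$, and conditionally on it the walk is that of $\V$. Since $y(B_0)\in P_\F\subseteq Q$ and the entries of $G_w$ are distinct nonzero vectors of $V_w$,
\begin{equation}\label{eq:small-value}
\E\big[y_J(B_0)\mid G,\xi\big]\le\frac{L_\V(y(B_0))}{k^2}\le\frac Kk.
\end{equation}

\emph{Step 2: the conditional law.} Let $v=u_0\cdots u_{t-1}$ be a node, and write $w_s:=u_0\cdots u_{s-1}$ for $s<t$. Each $V_w^\perp$ has $2^k$ elements, so
$$\P\big(J=(v,a),\,I=i\mid G\big)=k^{-2}\,2^{-kt}\,\id_{\{G_v(i)=a\}}\prod_{s<t}\id_{\{G_{w_s}\subseteq u_s^\perp\}}.$$
The right-hand side factors over nodes. Conditionally on $J=(v,a)$ and $I=i$, the tuples $G_w$ thus remain independent. Each is uniform over the linearly independent $k$-tuples that satisfy the relevant restriction:
\begin{itemize}
\item at $w_s$, all entries lie in $u_s^\perp$, a subspace of dimension at least $2k-1$;
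\item at $v$, the $i$th entry is $a$;
\item at the other nodes, there is no restriction.
\end{itemize}
The variables $\xi_w$ are unaffected by the conditioning.

\emph{Step 3: the coupling.} Keep this conditioning, and let $R$ be a copy of $R(x^\star)$. We generate $(G_w,\xi_w)$ from $R_w$, separately at each node. Let $X_w$ be $u_s^\perp\setminus\{0\}$ at $w_s$, $U\setminus\{0,a\}$ at $v$, and $U\setminus\{0\}$ elsewhere. Let $r_w:=k-1$ at $v$ and $r_w:=k$ elsewhere.

If $|R_w\cap X_w|\ge r_w$, draw a uniformly random ordered $r_w$-tuple of distinct vectors from $R_w\cap X_w$. At $v$, insert $a$ in position $i$. Declare success if the draw is possible and the resulting $k$-tuple is linearly independent. By symmetry, when the draw is possible it is uniform over the ordered $r_w$-tuples of distinct vectors in $X_w$. Conditionally on success, the $k$-tuple therefore has the law found in Step 2.

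We have $|X_w|\ge2^{2k-1}-1$, so $|R_w\cap X_w|$ is binomial with mean at least $4k-p\ge3k$. By the Chernoff bound, it is smaller than $k$ with probability at most $\e^{-2k/3}$. Each vector drawn is uniform over at least $|X_w|-k$ choices, and at most $2^k$ of these create a linear dependence. The probability of failure is thus at most
$$\e^{-2k/3}+\frac{k\,2^k}{2^{2k-1}-1-k},$$
which is less than $1/k$ for large $k$.

Use an independent coin to set $\xi_w=1$ on a part of the success event that has probability exactly $1-1/k$. When $\xi_w=1$, let $G_w$ be the tuple just constructed. When $\xi_w=0$, draw $G_w$ afresh from its law in Step 2. The pairs $(G_w,\xi_w)$ have the required joint conditional law, and $B_0\subseteq R\cup\{J\}$. Since $R$ has the same law for every value of $(J,I)$, it is independent of $J$.

\emph{Step 4: the bound.} If $y$ is monotone, then $y_J(R\cup\{J\})\le y_J(B_0)$ whenever $J\in B_0$. By \eqref{eq:small-value}, the balance of $y$ at $x^\star$ is at most
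$$\E[y_J(R\cup\{J\})]\le\P(J\notin B_0)+\E[y_J(B_0)]\le\frac{K+1}{k}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Take $\delta:=\varepsilon/3$ and $\F:=\F_{k,\delta}$. Since $P_\F\subseteq Q$, Proposition~\ref{prop:good-scheme} gives $\kappa(\F)\ge1-\varepsilon$ for large $k$. Proposition~\ref{prop:bad-point} gives
$$\km(\F)\le\frac{K+1}{k}\le\frac{37\,(3/\varepsilon)^{3/2}}{k}\le\frac{200\,\varepsilon^{-3/2}}{k},$$
and $k=\sqrt{\log_4(n+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Let $\mu$ be the law of $R(x)$, which has full support. Consider the couplings $\gamma(d,w)$ of the law of $D$ with $\mu$ that are supported on pairs $d\subseteq w$. They form a nonempty compact set. Choose one that minimizes
$$\sum_{d,w}\frac{\gamma(d,w)^2}{\mu(w)},$$
and set $h_d(w):=\gamma(d,w)/\mu(w)$. Then $\sum_dh_d(w)=1$ for every $w$.

We claim that $h_d(w)\ge h_d(w')$ whenever $d\subseteq w\subseteq w'$. Suppose instead that $h_d(w)<h_d(w')$. Since both sums over $d$ equal one, there is $d'\ne d$ with $h_{d'}(w)>h_{d'}(w')$. In particular $\gamma(d',w)>0$, so $d'\subseteq w\subseteq w'$. For small $t>0$, add $t$ to $\gamma(d,w)$ and $\gamma(d',w')$, and subtract $t$ from $\gamma(d,w')$ and $\gamma(d',w)$. This preserves nonnegativity, both marginals, and the support condition. The derivative of the objective at $t=0$ is
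$$2\big(h_d(w)-h_d(w')\big)+2\big(h_{d'}(w')-h_{d'}(w)\big)<0,$$
contrary to minimality. This proves the claim.

Let $(D,W)$ have law $\gamma$, fix $d$ with $\P(D=d)>0$, and let $R$ have law $\mu$. Given $D=d$, the law of $W$ is that of $R\cup d$ reweighted by $h_d$. Independence of the coordinates of $R$ and the claim give
$$\P(T\subseteq W\mid D=d)=\frac{\E\big[h_d(R\cup d)\id_{\{T\setminus d\subseteq R\}}\big]}{\E[h_d(R\cup d)]}=x^{T\setminus d}\,\frac{\E[h_d(R\cup d\cup T)]}{\E[h_d(R\cup d)]}\le x^{T\setminus d}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smoothing}]
Let $f(w):=\P(W=w)/\mu(w)$. Expectations and norms of $f$ and $g$ below are taken under $\mu$. We have $\E[f]=1$ and $0\le f\le\Lambda$. For $T\subseteq S$, condition (ii) and the bound $x_j\le1/2$ give
\begin{equation}\label{eq:global}
\E[f\mid R(x)\cap S=T]=\frac{\P(W\cap S=T)}{x^T\prod_{j\in S\setminus T}(1-x_j)}\le2^{|T|}\,2^{|S\setminus T|}=2^{|S|}.
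\end{equation}

\emph{Step 1: the low levels.} Let $d_0:=\lfloor\frac14\log\Lambda\rfloor$. We show that
\begin{equation}\label{eq:levels}
\|f^{=d}\|_2^2\le\big(16C_0\log(2\Lambda)\big)^d,\qquad1\le d\le d_0.
\end{equation}
Theorem~\ref{thm:KLM} concerns Boolean functions of identically distributed coordinates, so we first encode $f$ in that form.

Fix an integer $M\ge2\Lambda$, and set $f_M:=(\Lambda/M)\lfloor Mf/\Lambda\rfloor$. Then $0\le f_M\le f$ and $\E[f_M]\ge1/2$. Let $\Omega:=\{0,1\}^m\times\mathbb Z_M$, with the product of $\mu$ and the uniform measure. Take $m+d_0+1$ independent coordinates in $\Omega$. Let $X\in\{0,1\}^m$ have as its $i$th bit the $i$th bit of coordinate $i$, so that $X$ has law $\mu$. Let $Y\in\{0,\dots,M-1\}$ be the sum modulo $M$ of the $\mathbb Z_M$-components of the last $d_0+1$ coordinates. Define
$$\varphi:=\id_{\{Y<Mf_M(X)/\Lambda\}}.$$
Then $\E[\varphi\mid X]=f_M(X)/\Lambda$, and $\alpha:=\E[\varphi]$ lies between $1/(2\Lambda)$ and $1/\Lambda$.

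Fix a set $S$ of coordinates with $1\le|S|\le d_0$. After their values are fixed, $Y$ is still uniform and independent of $X$. By \eqref{eq:global}, the restricted mean of $\varphi$ is at most $2^{|S|}/\Lambda\le4^{|S|}\alpha$. Since $d_0\le\frac14\log(1/\alpha)$, Theorem~\ref{thm:KLM} applies with $r=4$ and gives
$$\|\varphi^{=d}\|_2^2\le\Lambda^{-2}\big(16C_0\log(2\Lambda)\big)^d,\qquad1\le d\le d_0.$$
Conditional expectation given $X$ acts coordinate by coordinate. It therefore commutes with the projections onto the levels, and it does not increase the $L^2$ norm. Thus $\|f_M^{=d}\|_2\le\Lambda\|\varphi^{=d}\|_2$. Letting $M\to\infty$ proves \eqref{eq:levels}.

\emph{Step 2: a second-moment bound.} Set $\rho_1:=4c_0/\sqrt{\log\Lambda}$. Choose the absolute constant $c_0$ so small that, for every $\Lambda\ge2$,
$$\rho_1\le\e^{-2}\qquad\text{and}\qquad16C_0\rho_1^2\log(2\Lambda)\le1/2.$$
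Let $f_1:=T_{\rho_1}f$. Using \eqref{eq:levels}, $\|f\|_2^2\le\Lambda$, and $d_0+1\ge\frac14\log\Lambda$, we obtain
$$\E[f_1^2]=\sum_{d\ge0}\rho_1^{2d}\|f^{=d}\|_2^2\le1+\sum_{d=1}^{d_0}2^{-d}+\rho_1^{2(d_0+1)}\Lambda\le3.$$
H\"older's inequality gives $1=\E[f_1]\le\E[f_1^{1/2}]^{2/3}\,\E[f_1^2]^{1/3}$. Hence
\begin{equation}\label{eq:half-norm}
\E\big[f_1^{1/2}\big]^2\ge1/3.
\end{equation}

\emph{Step 3: reverse hypercontractivity.} Set $\ell:=\log(\e/\kappa)\ge1$, $p:=1-1/(2\ell)$, and $\rho_2:=1/(4\ell)=(1-p)/2$. The function $g_1:=T_{\rho_2}g$ is positive, since $\rho_2<1$ and $g$ is not identically zero. Apply Theorem~\ref{thm:MOS} with $q=-1$ to $g+t$, and let $t\downarrow0$. Since $g^p\ge g$ and $(1-p)/p\le1/\ell$, this gives
$$\frac{1}{\E[1/g_1]}\ge\|g\|_p\ge\kappa^{1/p}\ge\kappa\cdot\kappa^{1/\ell}\ge\frac\kappa\e.$$
Finally, $\rho=\rho_1\rho_2$. Self-adjointness, the Cauchy--Schwarz inequality, and \eqref{eq:half-norm} yield
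$$\E\big[(T_\rho g)(W)\big]=\E[f\,T_{\rho_1}g_1]=\E[f_1g_1]\ge\frac{\E[f_1^{1/2}]^2}{\E[1/g_1]}\ge\frac{\kappa}{3\e}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conversion}]
Suppose first that $x\in(0,1/2]^N$ and that a scheme $y$ has balance at least $\kappa>0$ at $x$. Then every singleton is feasible. Let $\rho$ be as in Proposition~\ref{prop:smoothing} with $\Lambda=2n$. We show that every challenge $(J,B)$ has value at least $\rho\kappa/(12\e)$.

\emph{Step 1: the response.} Given $B$, draw $J'$ from the conditional law of $J$, independently of $J$. Then $(J',B)$ has the same law as $(J,B)$. Conditionally on $J'=j'$, the set $B\setminus\{j'\}$ can therefore be coupled inside $R(x)$. Apply Lemma~\ref{lem:completion} to this conditional law, for each $j'$ of positive probability, and draw $W$ from the resulting kernel using $(B,J')$ and fresh randomness. Then $W$ has the law of $R(x)$, it contains $B\setminus\{J'\}$, and
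\begin{equation}\label{eq:W-bound}
\P(T\subseteq W\mid J,B,J')\le x^{T\setminus(B\setminus\{J'\})}\le x^{T\setminus B},\qquad T\subseteq N.
\end{equation}
Let $Z$ be a $\rho$-noisy copy of $W$ with respect to the law of $R(x)$. Define
$$z(B):=\tfrac12\,\E\big[y(Z)\mid B\big]+\tfrac12\,\E\big[\id_{\{J'\}}\mid B\big]\in P_\F,$$
where $\id_{\{J'\}}$ is the indicator vector of the singleton $\{J'\}$. Set $z:=0$ on sets of probability zero. Since $(J',W,Z)$ is conditionally independent of $J$ given $B$,
\begin{equation}\label{eq:response}
2\,\E[z_J(B)]=\E[y_J(Z)]+\P(J'=J).
\end{equation}

For $j\in N$, define $g_j(w):=y_j(w\cup\{j\})$ on the subsets $w$ of $N\setminus\{j\}$. Let $\mu_j$ be the law of $R(x)\setminus\{j\}$, so that $\E_{\mu_j}[g_j]\ge\kappa$. If $J'\ne J$, then $J\in W$. The noise keeps coordinate $J$ with probability $\rho$, independently of what it does to the other coordinates. On this event, therefore,
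$$\E\big[y_J(Z)\mid J,J',W\big]\ge\rho\,(T_\rho g_J)(W\setminus\{J\}).$$
The right-hand side is always at most one, so the term $\P(J'=J)$ in \eqref{eq:response} covers the complementary event. Hence
\begin{equation}\label{eq:reduction}
2\val(J,B)\ge\rho\,\E\big[(T_\rho g_J)(W\setminus\{J\})\big].
\end{equation}

\emph{Step 2: the law of $W$ given $J$.} Call $j$ \emph{frequent} if $\P(J=j)\ge1/(2n)$. Then $J$ is frequent with probability at least $1/2$. Fix a frequent $j$. Since $W$ has the law of $R(x)$,
$$\P(W\setminus\{j\}=w\mid J=j)\le\frac{\mu_j(w)}{\P(J=j)}\le2n\,\mu_j(w).$$
For $T'\subseteq N\setminus\{j\}$, Definition~\ref{def:challenge} gives $\P(T'\subseteq B\mid J=j)\le x^{T'}$. Together with \eqref{eq:W-bound}, this shows that, for $T\subseteq N\setminus\{j\}$,
$$\P(T\subseteq W\mid J=j)\le\sum_{T'\subseteq T}x^{T\setminus T'}\,\P(B\cap T=T'\mid J=j)\le2^{|T|}x^T.$$
Both hypotheses of Proposition~\ref{prop:smoothing} thus hold for $W\setminus\{j\}$ conditionally on $J=j$, and
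$$\E\big[(T_\rho g_j)(W\setminus\{j\})\mid J=j\big]\ge\frac{\kappa}{3\e}.$$
Substituting in \eqref{eq:reduction} gives $\val(J,B)\ge\rho\kappa/(12\e)$. By Proposition~\ref{prop:duality}, $\km(x)\ge\rho\kappa/(12\e)$.

\emph{Step 3: general sampling probabilities.} Let $x\in(0,1]^N$ and $\kappa:=\kappa(x)>0$. By Lemma~\ref{lem:scaling}, some scheme has balance at least $\kappa$ at $x/2$. The preceding bound and the same lemma give
$$\km(x)\ge\tfrac12\km(x/2)\ge\frac{\rho\kappa}{24\e}.$$
This is \eqref{eq:conversion} with $c=c_0/(24\e)$.

For $x\in P_\F\setminus\{0\}$, every singleton in the support of $x$ is feasible. Serving a uniformly chosen request shows that $\kappa(x)\ge1/n$, so $\kappa(\F)\ge1/n$. Deleting the elements with $x_j=0$ can only increase the right-hand side of \eqref{eq:conversion}, and $t\mapsto t/\log(\e/t)$ is increasing on $(0,1]$. Taking the infimum over $x$ proves the statement for $\F$.
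\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
For (i), the lower bound follows from Theorem~\ref{thm:conversion}. For the upper bound, apply Theorem~\ref{thm:separation} with $\varepsilon=\min\{1/2,1-\alpha\}$ and $k=\lfloor\sqrt{\log_4(n+1)}\rfloor$. The same construction with $\varepsilon=1/2$ gives the lower bound in (ii). The upper bound in (ii) follows from Theorem~\ref{thm:conversion}, since $\kappa(\F)\ge1/n$ implies $\log(\e/\kappa(\F))\le\log(\e n)$.
\end{proof}

\end{document}
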